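\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}

\title{An isoperimetric approach to the Skorokhod embedding problem for general Gaussian processes and diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We construct bounded Skorokhod embeddings, with a free starting point, for continuous Gaussian processes with arbitrary covariance and arbitrary drift. Every monotone $L$-Lipschitz image of the normal law is embedded by time $T$ as soon as $L$ does not exceed an explicit functional of the covariance. This threshold is exact for processes with non-negative correlations or with conditional full support. For fractional Brownian motion it gives $T=L^{1/H}$ under every continuous drift. The result follows from a principle which uses neither the Markov nor the martingale property: a continuous process that depends positively on its terminal value embeds every contraction of a log-concave law, provided its terminal law is at least as dispersed as that law. The principle also applies to time-inhomogeneous diffusions. Finally, we show that the laws which can be embedded under all continuous drifts are exactly the subgaussian ones.
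\end{abstract}

\noindent\emph{MSC 2020:} Primary: 60G40, 60G15; Secondary: 60E15, 60G22, 60J60. \smallskip\\
\emph{Key words and phrases: Bounded stopping time, Dispersive order, Fractional Brownian motion, Gaussian process, Positive dependence, Root barrier, Skorokhod embedding.}

\section{Introduction}

In 1961 Skorokhod \cite{Sk} showed how to realize a prescribed probability measure $\nu$ as the law of a stopped Brownian motion. The task of doing so for a given process has since been called the Skorokhod embedding problem (SEP). Two classical solutions matter for us: the barrier hitting time of Root \cite{Ro} and the time change of Bass \cite{Ba}. Many others are described in \cite{Ob}, and their relation to optimal transport is explained in \cite{BCH}.

Applications to contests with a deadline \cite{SS} and to model-independent finance \cite{Ho} have drawn attention to embeddings in \emph{bounded} time. The standard sufficient condition involves the non-decreasing map $g$ which sends the standard normal law to $\nu$. If $g$ has a finite Lipschitz constant $L_g$, then $\nu$ can be embedded by time $L_g^2$ in a Brownian motion with or without linear drift, as shown by Ankirchner and Strack \cite{AS}. Here and below the starting point is part of the solution.

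Fromm, Imkeller and Pr\"omel \cite{FIP} took up the problem for Gaussian processes with non-linear drift. Building on \cite{Ba,AHI}, they treated the processes with independent increments
\begin{equation}\label{eq:fip}
  G_t=G_0+\int_0^t\alpha_s\dx s+\int_0^t\beta_s\dx W_s,
\end{equation}
with $\beta$ bounded away from zero, by means of a coupled forward backward SDE. They found a weak solution when $g$ is Lipschitz and the drift is Lipschitz in the clock $\Var G_t$. They found a true stopping time when both have three bounded derivatives. Their method was carried over to inhomogeneous diffusions in \cite{AEFR}, under bounds and sign conditions on derivatives of the coefficients. For homogeneous diffusions see \cite{AHS}, for L\'evy processes \cite{DGPR}, and for Root barriers of Markov processes \cite{GOZ}. All these works rely on martingale calculus or on Markovian potential theory. Neither is available for a general Gaussian process.

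In this paper $G$ is any Gaussian process with continuous paths and $G_0=0$. The quantity which governs the problem turns out to be
\begin{equation*}
  \Lambda(T):=\max\big\{h(t)\,:\,t\le T,\ \|h\|\le 1,\ h\ge 0\text{ on }[0,t]\big\},
\end{equation*}
where $\|\cdot\|$ is the Cameron--Martin norm of $G$. It does not depend on the drift. It equals the largest standard deviation on $[0,T]$ if the correlations are non-negative. We prove that $\nu$ can be embedded by time $T$ whenever $L_g\le\Lambda(T)$. In general the stopping time is randomized, and under a mild non-degeneracy condition it is the hitting time of a Root barrier (Theorem \ref{thm:gauss}). The threshold $\Lambda(T)$ is exact if $G$ has non-negative correlations or conditional full support (Theorem \ref{thm:sharp}). For \eqref{eq:fip} this removes the smoothness assumptions of \cite{FIP}. For fractional Brownian motion it gives the optimal deadline $L_g^{1/H}$. We know of no earlier published result of this kind for $H\ne 1/2$.

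Gaussianity is not the reason for the result. Let $\rho$ be a log-concave law. We show that $\nu$ is less dispersed than $\rho$ if and only if it can be embedded by time $T$ in every continuous process which depends positively on its value at $T$ and is at least as dispersed as $\rho$ at that time (Theorem \ref{thm:principle}). One-dimensional diffusions always have this positive dependence. For them we thus obtain a condition on the transition law at the single time $T$, in which the coefficients do not appear (Theorem \ref{thm:diffusion}).

The method also yields integrable stopping times beyond the Lipschitz class. If $\Lambda$ is unbounded, a law can be embedded under all continuous drifts exactly when it is subgaussian (Theorem \ref{thm:subgauss}). For Brownian motion, it can be embedded under all $\kappa$-Lipschitz drifts exactly when it integrates $e^{2\kappa|x|}$ (Theorem \ref{thm:lipdrift}). Each of our equivalences concerns a class of laws or a class of processes. We do not describe all laws embeddable in one fixed process.

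Like Root, we start with finitely many atoms and pass to a limit of barriers. The point is to control the barrier without potential theory. Stopping at a barrier preserves the order of paths. Hence a gap that is still open at time $T$ is the difference of two monotone sets of paths. A shift inequality, of the kind studied in \cite{KL,Bo}, bounds the probability of this difference from above. The isoperimetric inequality for $\nu$ bounds it from below, and the two bounds force the gap to close.

Section \ref{sec:approach} formulates the problem and proves the shift inequality. Section \ref{sec:barriers} develops the required theory of barriers for arbitrary continuous processes. Section \ref{sec:solution} contains the weak and strong solutions and the converse statements. Appendix \ref{sec:appendix} establishes the positive dependence of diffusions.

\section{An isoperimetric approach to the Skorokhod embedding problem}\label{sec:approach}

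All processes are real-valued and have continuous paths. They are random elements of $\cC:=C([0,\infty))$ with the topology of locally uniform convergence. A process given only on $[0,T]$ is continued as a constant. For a process $X$ we put $\cF_t:=\sigma(X_s,s\le t)$. A \emph{randomized stopping time} is a stopping time for the usual augmentation of $(\cF_t\vee\sigma(U))$, where $U$ is uniform on $(0,1)$ and independent of $X$. We write $N$ for a standard normal variable, and $\Phi$ and $\varphi$ for its distribution function and density.

We study the following problem \textbf{(SEP)}. Given a probability measure $\nu$ on $\R$ and processes $(X^c)_{c\in\R}$ with $X^c_0=c$, find $c$ and a stopping time $\tau$, if possible bounded or integrable, such that $X^c_\tau\sim\nu$. The main case is the \emph{family of translates} $X^c=c+X$ of a process with $X_0=0$.

Our construction has four steps.
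\begin{enumerate}
  \item Compare both $\nu$ and the process with a log-concave reference law $\rho$.
  \item Embed a discretization of $\nu$, up to a small error, by a barrier with finitely many rays.
  \item Show that the gaps between the rays are short at time $T$, and pass to the limit.
  \item Replace the limiting random time by a hitting time.
\end{enumerate}

We begin with the {\bf first step}. For a probability measure $\mu$ let $Q_\mu(u):=\inf\{x:\mu((-\infty,x])\ge u\}$. We write $\nu\preceq\mu$ if
\begin{equation*}
  Q_\nu(v)-Q_\nu(u)\le Q_\mu(v)-Q_\mu(u),\qquad 0<u<v<1.
\end{equation*}
This is the \emph{dispersive order} \cite{ShSh}. For positive continuous densities it reads $f_\nu\circ Q_\nu\ge f_\mu\circ Q_\mu$, which is an isoperimetric comparison for half-lines. Set $g:=Q_\nu\circ\Phi$, so that $g(N)\sim\nu$. Then $\nu\preceq\mathcal N(0,L^2)$ means that the Lipschitz constant $L_g$ of $g$ is at most $L$.

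Throughout, $\rho$ is a probability measure with a {\bf log-concave density} $f$, distribution function $F$ and quantile function $Q$. The function $Q$ is strictly increasing and locally Lipschitz on $(0,1)$. We let $Q(0)$ and $Q(1)$ be the possibly infinite endpoints of the support. For $w>0$ define
\begin{equation*}
  \Gamma_w(u):=F(Q(u)+w),\qquad u\in[0,1].
\end{equation*}
This function is continuous and non-decreasing, and $\Gamma_w(u)\ge u$. It is also \emph{concave}, because it is locally Lipschitz on $(0,1)$ and its derivative $f(Q(u)+w)/f(Q(u))$ is non-increasing.

We order $C([0,T])$ pointwise. A \emph{lower set} is a Borel set $A\subset C([0,T])$ such that $\omega\in A$ and $\omega'\le\omega$ imply $\omega'\in A$. In expressions like $X\in A$ the process is restricted to $[0,T]$.

\begin{definition}\label{def:spread}
  Let $X$ be a process and $T>0$.
  \begin{enumerate}
    \item $X$ is \emph{$\rho$-spread at $T$} if
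    \begin{equation}\label{eq:spread}
      \PP(X\in B)\le\Gamma_w\big(\PP(X\in A)\big)
    \end{equation}
    whenever $A\subset B$ are lower sets and $\{\omega(T):\omega\in B\setminus A\}$ lies in an interval $J$ of length $w$.
    \item $X$ is \emph{positively dependent at $T$} if $x\mapsto\PP(X\in A\,|\,X_T=x)$ has a non-increasing version for every lower set $A$.
  \end{enumerate}
\end{definition}

The second notion is Lehmann's positive regression dependence \cite{Le} of the path on its endpoint.

\begin{lemma}\label{lem:spread}
  The process $X$ is $\rho$-spread at $T$ in each of the following cases.
  \begin{enumerate}
    \item $X=\Psi(\xi,\zeta)$ on $[0,T]$, where $\xi\sim\rho$ is independent of the random element $\zeta$, and the measurable map $\Psi$ satisfies, for all real $z<z'$,
    \begin{equation*}
      \Psi(z,\zeta)\le\Psi(z',\zeta)\qquad\text{and}\qquad\Psi_T(z',\zeta)-\Psi_T(z,\zeta)\ge z'-z.
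    \end{equation*}
    \item $X$ is positively dependent at $T$ and $\rho\preceq\Law(X_T)$.
    \item $X$ is the sum of two independent processes, one of which is $\rho$-spread at $T$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $A,B,J,w$ be as in Definition \ref{def:spread}.

  1. Given $\zeta$, the sets $\{z:\Psi(z,\zeta)\in A\}$ and $\{z:\Psi(z,\zeta)\in B\}$ are left half-lines with endpoints $a\le b$ in $[-\infty,\infty]$. For $z\in(a,b)$ we have $\Psi_T(z,\zeta)\in J$. So either $a=b$, or both are finite and $b\le a+w$. In both cases $F(b)\le\Gamma_w(F(a))$. Taking expectations and using Jensen's inequality gives \eqref{eq:spread}.

  2. Let $\mu:=\Law(X_T)$, and let $p,q$ be non-increasing versions of the conditional probabilities of $A,B$ given $X_T$. Then $p\le q$ holds $\mu$-a.e., with equality $\mu$-a.e.\ outside $J$. For $r\in(0,1)$ put $a(r):=\mu(p>r)$ and $b(r):=\mu(q>r)$. For $u\in(a(r),b(r))$ monotonicity gives $p(Q_\mu(u))\le r<q(Q_\mu(u))$. Hence $Q_\mu(u)\in J$ for almost all such $u$. Since $\rho\preceq\mu$, the function $Q$ increases by at most $w$ on this interval, and therefore $b(r)\le\Gamma_w(a(r))$. The integrals of $a$ and $b$ over $(0,1)$ are $\PP(X\in A)$ and $\PP(X\in B)$, so Jensen's inequality applies again.

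  3. Condition on the other summand, apply \eqref{eq:spread} to the translated sets, and use Jensen's inequality once more.
\end{proof}

Now let $G$ be a Gaussian process with $G_0=0$. Since its paths are continuous, it is continuous in $L^2$. In particular its mean and its covariance $R(s,t)$ are continuous. Let $\cH$ be the closed linear span in $L^2$ of the variables $G_t-\E G_t$, and put $h_\xi(t):=\Cov(G_t,\xi)$ for $\xi\in\cH$. We define
\begin{equation}\label{eq:Lambda}
  \lambda(t):=\max\big\{h_\xi(t):\ \xi\in\cH,\ \Var\xi\le1,\ h_\xi\ge0\text{ on }[0,t]\big\},\qquad
  \Lambda(T):=\max_{t\le T}\lambda(t).
\end{equation}
Both maxima are attained: the unit ball of $\cH$ is weakly compact, and weak convergence of $\xi$ implies locally uniform convergence of $h_\xi$. By the Cauchy--Schwarz inequality $\lambda(t)^2\le\Var G_t$, with equality if and only if $R(\cdot,t)\ge0$ on $[0,t]$.

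\begin{lemma}\label{lem:gauss}
  If $\lambda(t)>0$, then every translate of $G$ is $\mathcal N(0,\lambda(t)^2)$-spread at $t$.
\end{lemma}

\begin{proof}
  A maximizer $\xi$ in \eqref{eq:Lambda} has variance one, so $\zeta:=c+G-\xi h_\xi$ is independent of $\xi$. Apply part 1 of Lemma \ref{lem:spread} to the variable $\lambda(t)\xi$ and the map $\Psi(z,\zeta):=\zeta+zh_\xi/\lambda(t)$.
\end{proof}

\section{Barriers for continuous processes}\label{sec:barriers}

Nothing in this section is specific to Gaussian processes. We only impose the following.
\medskip\\
{\bf Assumption (CF):} $(X^c)_{c\in\R}$ is a \emph{continuous family}, that is,
\begin{enumerate}
  \item $X^c_0=c$, and the law of $X^c$ is weakly continuous in $c$,
  \item for every $t$, $\inf_{s\le t}|X^c_s|\to\infty$ in probability as $|c|\to\infty$.
\end{enumerate}
Every family of translates satisfies (CF).

A \emph{barrier} is a closed set $\cB\subset[0,\infty)\times\R$ such that $(t,x)\in\cB$ implies $(t',x)\in\cB$ for all $t'\ge t$. Its hitting time by a path $\omega$ is
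\begin{equation*}
  \tau_\cB:=\inf\{t>0:(t,\omega(t))\in\cB\}.
\end{equation*}
We say that $\omega$ \emph{crosses $\cB$ before $t$} if there are $(r,x)\in\cB$ and $r<s<s'<t$ with
\begin{equation}\label{eq:cross}
  (\omega(s)-x)(\omega(s')-x)<0.
\end{equation}

\begin{definition}
  A \emph{weak barrier solution} consists of a number $c$, a barrier $\cB$ and, on some probability space, a copy of $X^c$ and a finite random time $\tau$ with the following properties: $X^c_\tau\sim\nu$, and almost surely $(\tau,X^c_\tau)\in\cB$ and $X^c$ does not cross $\cB$ before $\tau$.
\end{definition}

\subsection{Finite barriers}\label{sec:finite}

Let $\nu$ be arbitrary. Fix $\eta\in(0,1/4)$, an integer $n\ge2/\eta$ and a horizon $T>0$. For $0\le i\le n$ put
\begin{equation}\label{eq:grid}
  u_i:=\eta+(1-2\eta)\frac in,\qquad x_i:=(1-2\eta)Q_\nu(u_i)+\eta Q(u_i).
\end{equation}
Then $x_0<\dots<x_n$, and the two extreme points do not depend on $n$. Let $T':=T+x_n-x_0$. To $\mathbf t=(t_1,\dots,t_{n-1})\in[0,T']^{n-1}$ we associate the barrier
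\begin{equation*}
  \cB(\mathbf t):=\big([0,\infty)\times(-\infty,x_0]\big)\cup\bigcup_{i=1}^{n-1}\big([t_i,\infty)\times\{x_i\}\big)\cup\big([0,\infty)\times[x_n,\infty)\big).
\end{equation*}
We number its $n+1$ disjoint pieces by $0,\dots,n$ and set $t_0:=t_n:=0$.

To make every path stop, we let it descend after time $T$. For a path $\omega$ put $\hat\omega(t):=\omega(t\wedge T)-(t-T)^+$ and
\begin{equation*}
  \sigma(\omega):=\min\{t\ge0:(t,\hat\omega(t))\in\cB(\mathbf t)\}.
\end{equation*}
Then $\sigma<T'$. Let $K(\omega)\in\{0,\dots,n\}$ be the number of the piece reached at time $\sigma$. For $t\le T$ let $Y_t(\omega):=\omega(\sigma\wedge t)$, which is a Borel function of $\omega|_{[0,t]}$. A \emph{gap at time $t$} is an interval $(x_i,x_j)$, $i<j$, such that $t_i,t_j\le t$ and $t_k>t$ for $i<k<j$.

\begin{lemma}\label{lem:monotone}
  Let $t\le T$. The map $Y_t$ is non-decreasing on $C([0,t])$. If $(x_i,x_j)$ is a gap at time $t$, then
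  \begin{enumerate}
    \item $Y_t\le x_i$ implies $K\le i$, and $Y_t\ge x_j$ implies $K\ge j$,
    \item $Y_t\in(x_i,x_j)$ implies that $\sigma>t$, that $\hat\omega$ stays in $[x_i,x_j]$ during $[t,\sigma]$, and that $i\le K\le j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\omega\le\omega'$ on $[0,t]$. Put $s:=\sigma(\omega)\wedge t$ and $s':=\sigma(\omega')\wedge t$, and suppose that $\omega(s)>\omega'(s')$. Then $s\neq s'$. If $s<s'$, then $(s,\omega(s))\in\cB(\mathbf t)$ and $\omega'(s)\ge\omega(s)>\omega'(s')$. So $\omega'$ takes the value $\omega(s)$ during $[s,s')$ and meets the barrier before $s'$, which is impossible. If $s'<s$, then in the same way $\omega$ takes the value $\omega'(s')$ during $[s',s)$, which is also impossible.

  Assertions 1 and 2 follow from two facts. The barrier contains no point of $[0,t]\times(x_i,x_j)$, and from time $t$ on a path cannot reach $x_i$ or $x_j$ without being stopped.
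\end{proof}

We now carry out the {\bf second step}. Choose $\varepsilon>0$ such that $2\varepsilon$ is smaller than $\eta$ and than all $x_{i+1}-x_i$. Let $V$ be uniform on $[-\varepsilon,\varepsilon]$ and independent of the processes. From now on $\sigma$, $K$ and $Y_t$ are evaluated at
\begin{equation*}
  Z:=X^c+V.
\end{equation*}

\begin{lemma}\label{lem:brouwer}
  Under \textup{(CF)} there are $c\in[x_0-\varepsilon,x_n+\varepsilon]$ and $\mathbf t\in[0,T']^{n-1}$ such that
  \begin{equation}\label{eq:match}
    |\PP(K\le i)-u_i|\le 1/n,\qquad 0\le i<n.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $p_0:=u_0$, $p_n:=1-u_{n-1}$ and $p_i:=u_i-u_{i-1}\le1/n$ for $0<i<n$. Put $e_i(c,\mathbf t):=\PP(K=i)-p_i$, so that $\sum_ie_i=0$.

  \textsc{Continuity:} Let $(c^k,\mathbf t^k)\to(c,\mathbf t)$. By Skorokhod's representation theorem we may assume that $X^{c^k}\to X^c$ uniformly on $[0,T]$ almost surely, with one $V$ independent of all these processes. A real function has only countably many local extreme values, and $V$ has a density. So almost surely no $x_i$ is a local extreme value of $\hat Z$ or equals $\hat Z(t_i)$.

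  On this event the entrance time $\sigma_i\in[0,\infty]$ into piece $i$ is the limit of the corresponding times $\sigma_i^k$. Indeed, $\liminf_k\sigma_i^k\ge\sigma_i$ because the pieces are closed. If $\hat Z$ starts in the interior of piece $i$, then $\sigma^k_i=0$ for large $k$. In all other cases with $\sigma_i<\infty$ we have $\sigma_i>t_i$, and $\hat Z$ takes values on both sides of $x_i$ in every neighbourhood of $\sigma_i$. This gives $\limsup_k\sigma_i^k\le\sigma_i$. The finite $\sigma_i$ are distinct, so the index of the smallest one is eventually $K$. Hence each $e_i$ is continuous.

  \textsc{Fixed point:} Map $(c,\mathbf t)$ to $(c+e_0-e_n,\,t_1+e_1,\dots,t_{n-1}+e_{n-1})$ and project each coordinate back to its interval. By Brouwer's theorem this map has a fixed point $(c,\mathbf t)$.

  If $c=x_0-\varepsilon$, then $K=0$ and $e_0-e_n>0$, which is impossible at a fixed point. The other endpoint is excluded likewise, so $e_0=e_n$. If $t_i=T'$, then $e_i=-p_i<0$, which is again impossible. Thus for $0<i<n$ we have $e_i\le0$, with equality unless $t_i=0$.

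  It follows that $e_0=e_n\ge0$, so both $\{K=0\}$ and $\{K=n\}$ have positive probability. If $t_i=0$ with $0<i<n$, then $Z_0$ must therefore lie on either side of $x_i$ with positive probability, that is, $|x_i-c|<\varepsilon$. This holds for at most one $i$. Hence at most one $e_i$ is negative, and it is at least $-1/n$. All partial sums of the $e_i$ are then bounded by $1/n$ in modulus.
\end{proof}

We fix such a pair $(c,\mathbf t)$. If $U_\eta$ denotes a uniform variable on $(0,1)$ projected to $[\eta,1-\eta]$, then \eqref{eq:match} gives
\begin{equation}\label{eq:kolm}
  \sup_u|\PP(u_K\le u)-\PP(U_\eta\le u)|\le 2/n.
\end{equation}
The next estimate is the core of the paper. Let $C_\eta$ be the Lipschitz constant of $Q$ on $[\eta/2,1-\eta/2]$, and let $\rho_\lambda$ be the image of $\rho$ under multiplication by $\lambda>0$.

\begin{lemma}\label{lem:gap}
  If $X^c$ is $\rho_\lambda$-spread at $t\le T$, then every gap $(x_i,x_j)$ at time $t$ satisfies
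  \begin{equation*}
    \lambda\big(Q(u_j)-Q(u_i)\big)\le x_j-x_i+\frac{3\lambda C_\eta}{n}.
  \end{equation*}
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:monotone}, $A:=\{Y_t\le x_i\}$ and $B:=\{Y_t<x_j\}$ are lower sets in $C([0,t])$, and $\omega(t)\in(x_i,x_j)$ for $\omega\in B\setminus A$. The same lemma gives
  \begin{equation*}
    \PP(Z\in A)\le\PP(K\le i),\qquad\PP(Z\in B)\ge\PP(K\le j-1).
  \end{equation*}
  The process $Z$ is $\rho_\lambda$-spread at $t$ by part 3 of Lemma \ref{lem:spread}. Since the quantile function of $\rho_\lambda$ is $\lambda Q$, inequality \eqref{eq:spread} yields
  \begin{equation*}
    \lambda Q\big(\PP(K\le j-1)\big)\le\lambda Q\big(\PP(K\le i)\big)+x_j-x_i.
  \end{equation*}
  By \eqref{eq:match} both probabilities lie in $[\eta/2,1-\eta/2]$. They differ from $u_j$ and $u_i$ by at most $2/n$ and $1/n$, respectively.
\end{proof}

\subsection{Limits of finite barriers}

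A path in a short gap is already close to its final position, so we may stop it at once. Call $Z$ \emph{free at time $t\le T$} if $Y_t$ lies in a gap at time $t$ of length greater than $\eta$. By Lemma \ref{lem:monotone} the gaps occupied by a path shrink with time. So if $Z$ is free at $t$, it is free at all earlier times. It is also free shortly after $t$ if $t<T$.

Let $\theta$ be the first time at which $Z$ is not free, and let $\theta:=T$ if $Z$ is free at $T$. This is a stopping time of $Z$ with $\theta\le\sigma\wedge T$. Unless $Z$ is free at $T$, either $\theta=\sigma$ or $Z_\theta$ lies in a gap of length at most $\eta$. In both cases
\begin{equation}\label{eq:close}
  |Z_\theta-x_K|\le\eta\qquad\text{and}\qquad\operatorname{dist}\big((\theta,Z_\theta),\cB(\mathbf t)\big)\le\eta.
\end{equation}
For $\sigma=0$ we used here that $x_0-2\varepsilon\le Z_0\le x_n+2\varepsilon$.

\begin{lemma}\label{lem:limit}
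  Assume \textup{(CF)}. Consider a sequence of parameters $(\eta,n,T)$ with $\eta\to0$, along which the times $\theta$ are tight and $\PP(Z\text{ is free at }T)\to0$. Then there is a weak barrier solution whose time $\tau$ is the limit in law of a subsequence of the times $\theta$. For a family of translates, $\tau$ can be realized as a randomized stopping time.
\end{lemma}

\begin{proof}
  By \eqref{eq:kolm}, $u_K$ converges in law to a uniform variable. Since $Q_\nu$ is continuous almost everywhere, \eqref{eq:grid} shows that the law of $x_K$ tends to $\nu$. By \eqref{eq:close} so does the law of $Z_\theta$. Both $\theta$ and $Z_\theta$ are tight, so part 2 of (CF) forces the starting points to be bounded.

  The functions $\operatorname{dist}(\cdot,\cB(\mathbf t))$ are $1$-Lipschitz, and they are bounded at the origin by \eqref{eq:close} and tightness. Along a subsequence they converge locally uniformly to a function $d$, the starting points converge to some $c$, and $(Z,\theta)$ converges in law in $\cC\times[0,\infty)$ to a pair $(X^c,\tau)$. We may realize the last convergence almost surely. The set $\cB:=\{d=0\}$ consists of the limits of points of the approximating barriers, so it is a barrier.

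  Clearly $X^c_\tau\sim\nu$, and $d(\tau,X^c_\tau)=0$ by \eqref{eq:close}. A crossing is defined by strict inequalities. So if $X^c$ crossed $\cB$ before $\tau$, then eventually $Z$ would cross $\cB(\mathbf t)$ before $\theta$. This contradicts $\theta\le\sigma\wedge T$.

  For $X^c=c+X$ we use the argument of Baxter and Chacon \cite{BC}. The pairs $(X,\theta)$ converge in law to $(X,\tau)$. Let $\chi$ be bounded and Borel on $\cC$ with $\E[\chi(X)|\cF_t]=0$, and let $\psi$ be continuous and zero on $[t,\infty)$. Then $\E[\chi(X)\psi(\theta)]=0$, because $\psi(\theta)$ is a function of $V$ and $X|_{[0,t]}$. The law of $X$ is the same along the sequence. Approximating $\chi$ in $L^1$ by bounded continuous functions therefore gives $\E[\chi(X)\psi(\tau)]=0$.

  Consequently the left-continuous non-decreasing process $a_t:=\PP(\tau<t\,|\,X)$ is adapted up to null sets. Then $\tau':=\inf\{t:a_t\ge U\}$ is a randomized stopping time, and $(X,\tau')$ has the law of $(X,\tau)$.
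\end{proof}

\section{Solution to the Skorokhod embedding problem}\label{sec:solution}

\subsection{Weak solution}

The {\bf third step} is now short.

\begin{thm}\label{thm:weak}
  Assume \textup{(CF)}, and let every $X^c$ be $\rho$-spread at $T$. Then every $\nu\preceq\rho$ has a weak barrier solution with $\tau\le T$. For a family of translates, $\tau$ can be realized as a randomized stopping time.
\end{thm}

\begin{proof}
  We use the construction of Section \ref{sec:finite} with horizon $T$. Let $(x_i,x_j)$ be a gap at time $T$. From $\nu\preceq\rho$, \eqref{eq:grid} and Lemma \ref{lem:gap} we get
  \begin{equation*}
    x_j-x_i\le(1-\eta)\big(Q(u_j)-Q(u_i)\big)\le(1-\eta)(x_j-x_i)+\frac{3C_\eta}n.
  \end{equation*}
  Thus $x_j-x_i\le3C_\eta/(\eta n)$. If we take $n\ge3C_\eta/\eta^2$, no path is free at $T$. Since $\theta\le T$, Lemma \ref{lem:limit} applies as $\eta\to0$.
\end{proof}

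This leads to a description of the dispersive order in terms of embeddings.

\begin{thm}\label{thm:principle}
  Let $\rho$ have a log-concave density and let $T>0$. For a probability measure $\nu$ the following are equivalent.
  \begin{enumerate}
    \item $\nu\preceq\rho$.
    \item For every continuous process $X$ with $X_0=0$ which is positively dependent at $T$ and satisfies $\rho\preceq\Law(X_T)$, there are $c\in\R$ and a randomized stopping time $\tau\le T$ with $c+X_\tau\sim\nu$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Lemma \ref{lem:spread} and Theorem \ref{thm:weak} show that 1 implies 2.

  Conversely, let $0<u<m<v<1$ and $\xi\sim\rho$. The process $X_t:=(t/T)(\xi-Q(m))$ is of the kind described in 2. Every random time $\tau\le T$ satisfies $X_T\wedge0\le X_\tau\le X_T\vee0$. If $c+X_\tau\sim\nu$, then comparing quantiles gives
  \begin{equation*}
    Q_\nu(v)-c\le Q(v)-Q(m),\qquad Q_\nu(u)-c\ge Q(u)-Q(m).
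  \end{equation*}
  Subtracting proves 1.
\end{proof}

\subsection{Strong solution}

We turn to the {\bf fourth step}. For a Gaussian process we cannot appeal to the strong Markov property to see that a path crosses the barrier when it touches it. Instead we move the path in a Cameron--Martin direction. Let $T\in(0,\infty]$.
\medskip\\
{\bf Assumption (ND$_T$):} $\Var G_t>0$ for $0<t<T$. Moreover, $\nu$ has no atoms, or $G$ almost surely has zeros at arbitrarily small positive times.

\begin{lemma}\label{lem:strong}
  Let $(c,\cB,\tau)$ be a weak barrier solution for the translates of a Gaussian process $G$, with $\tau\le T$. Under \textup{(ND$_T$)} the hitting time $\tau_\cB$ of $c+G$ satisfies $\tau_\cB\le\tau$ and $G_{\tau_\cB}=G_\tau$ almost surely.
\end{lemma}

\begin{proof}
  Put $X:=c+G$. Consider rationals $0<a<b$ such that $h:=R(a,\cdot)$ is positive on $[a,b]$. Let $E_{a,b}$ be the set of paths $\omega$ with the following two properties:
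  \begin{itemize}
    \item for some $r\in[a,b]$ we have $(r,\omega(r))\in\cB$ and $\omega(r)\ne\omega(b)$,
    \item there are no $(r,x)\in\cB$ and $s<s'$ in $[a,b]$ with $r<s$ for which \eqref{eq:cross} holds.
  \end{itemize}
  The first property defines an $F_\sigma$-set and the second a closed set, so $E_{a,b}$ is Borel.

  Let $\omega\in E_{a,b}$, take $r$ from the first property, and put $x:=\omega(r)$. Suppose $x<\omega(b)$. For all small $y>0$ the path $\omega-yh$ is below $x$ shortly after $r$ and above $x$ at $b$. So it does not belong to $E_{a,b}$. If $x>\omega(b)$, the same is true of $\omega+yh$. Hence, for any path $\omega_0$, every point of $\{y:\omega_0+yh\in E_{a,b}\}$ is isolated from one side, and this set is countable.

  Now $\xi:=(G_a-\E G_a)/R(a,a)$ has a density and is independent of $X-\xi h$. Fubini's theorem gives $\PP(X\in E_{a,b})=0$. We discard all these null sets.

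  We claim that $X_r=X_\tau$ whenever $0<r\le\tau$ and $(r,X_r)\in\cB$. Otherwise replace $r$ by the last time before $\tau$ at which $X$ takes the value $X_r$. Then still $(r,X_r)\in\cB$, and $X\neq X_r$ on $(r,\tau]$. As $R(r,r)>0$, there are rationals $0<a<r<b<\tau$ with $R(a,\cdot)>0$ on $[a,b]$. Since $X$ does not cross $\cB$ before $\tau$, it lies in $E_{a,b}$. This contradiction proves the claim.

  The claim and continuity give the assertion on $\{\tau>0\}$. If $\PP(\tau=0)>0$, then $\nu$ has an atom at $c$ and $(0,c)\in\cB$. By (ND$_T$) the process $X$ then returns to $c$ immediately, so $\tau_\cB=0$.
\end{proof}

Since $\tau_\cB$ is a function of the path, it solves (SEP) for the originally given process. We arrive at our main result.

\begin{thm}\label{thm:gauss}
  Let $G$ be a continuous Gaussian process with $G_0=0$, with arbitrary mean and covariance. Suppose that $L_g\le\Lambda(T)$. Then there are $c\in\R$ and a randomized stopping time $\tau\le T$ such that $c+G_\tau\sim\nu$. Under \textup{(ND$_T$)}, $\tau$ can be chosen as the hitting time of a barrier by $c+G$.
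\end{thm}

\begin{proof}
  If $\Lambda(T)=0$, then $\nu$ is a Dirac measure and we take $\tau=0$. Otherwise choose $t\le T$ with $\lambda(t)=\Lambda(T)$. Then $\nu\preceq\mathcal N(0,\lambda(t)^2)$. Apply Lemma \ref{lem:gauss}, Theorem \ref{thm:weak} and Lemma \ref{lem:strong}.
\end{proof}

\begin{remark}
  For the process \eqref{eq:fip} we have $\Lambda(T)^2=\int_0^T\beta_s^2\dx s$, and the deadline is the one found in \cite{FIP}. If the drift is Lipschitz in the clock $\Var G_t$, the law of the iterated logarithm gives (ND$_T$) for all $\nu$. So the hypotheses used there for a weak solution already produce a strong one.

  For fractional Brownian motion with any Hurst index $H\in(0,1)$ the covariance is non-negative, and $\Lambda(T)=T^H$. Under every continuous drift, an atomless $\nu$ is therefore embedded by a barrier no later than $L_g^{1/H}$.

  By part 3 of Lemma \ref{lem:spread}, the first assertion of Theorem \ref{thm:gauss} remains true if we add to $G$ any independent continuous process starting at zero. The stopping rule then observes only the sum.
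\end{remark}

We next consider Markov processes. By a \emph{diffusion} we mean a Markov family $(\PP_{s,x})_{s\ge0,x\in\R}$ of laws on $\cC$ which is weakly continuous in $(s,x)$, where the path equals $x$ on $[0,s]$ under $\PP_{s,x}$. Such a family is strong Markov. We call it \emph{non-degenerate} if, under each $\PP_{s,x}$, the path almost surely takes values above and below $x$ in every interval $(s,s+\varepsilon)$. Let $X^c$ have the law $\PP_{0,c}$. For instance, the equation $\mathrm dX=b(t,X)\dx t+\beta(t,X)\dx W$ with continuous coefficients of linear growth and $\beta>0$ defines a non-degenerate diffusion satisfying (CF); see \cite{SV}.

\begin{thm}\label{thm:diffusion}
  Consider a non-degenerate diffusion satisfying \textup{(CF)}. Suppose that there is a log-concave $\rho$ with
  \begin{equation*}
    \nu\preceq\rho\preceq\Law(X^c_T)\qquad\text{for all }c\in\R.
  \end{equation*}
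  Then there are $c\in\R$ and a barrier $\cB$ such that $\tau_\cB\le T$ and $X^c_{\tau_\cB}\sim\nu$.
\end{thm}

\begin{proof}
  By Lemma \ref{lem:markov} and part 2 of Lemma \ref{lem:spread}, each $X^c$ is $\rho$-spread at $T$. Let $(c,\cB,\tau)$ be given by Theorem \ref{thm:weak}, and let $S\le\tau$ be the first $t\ge0$ with $(t,X^c_t)\in\cB$. By the strong Markov property and non-degeneracy, the path oscillates around $X^c_S$ immediately after $S$. So $\tau_\cB=S$, and the path crosses $\cB$ before every time greater than $S$. Hence $\tau=S$.
\end{proof}

\begin{remark}
  Let $\mathrm dX=b(t,X)\dx t+\mathrm dW$, where $b$ is continuous, uniformly Lipschitz in $x$, and $\partial_xb\ge-\kappa$ with $\kappa>0$. The variable $\xi:=\int_0^Te^{-\kappa(T-t)}\dx W_t$ has variance $L^2:=(1-e^{-2\kappa T})/(2\kappa)$. On $[0,T]$ write $W=\xi h+\zeta$, where $h'(t)=L^{-2}e^{-\kappa(T-t)}$, $h(0)=0$ and $\zeta$ is independent of $\xi$.

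  Increasing $\xi$ by $y>0$ changes $X$ by a function $D$ with $D(0)=0$ and $D'=\gamma D+yh'$, for some bounded $\gamma\ge-\kappa$. Hence $D\ge0$ and $D(T)\ge y$. So $X^c$ is $\mathcal N(0,L^2)$-spread at $T$, and the preceding proof applies. If $2\kappa L_g^2<1$, we obtain a barrier solution with
  \begin{equation*}
    \tau\le-\frac1{2\kappa}\log(1-2\kappa L_g^2).
  \end{equation*}
  This improves the bound $L_g^2/(1-2\kappa L_g^2)$, which \cite{AEFR} gives in this case under further boundedness and smoothness assumptions.
\end{remark}

\subsection{Optimality of the deadline}

The test processes in the proof of Theorem \ref{thm:principle} are Gaussian when $\rho$ is. So $L_g\le L$ is necessary for $\nu$ to be embeddable by time $T$ in all Gaussian processes with $\Lambda(T)\ge L$. We now show that $\Lambda(T)$ is also the right constant for an individual process.

We use the large deviation upper bound for Gaussian measures \cite[Section 3.4]{DS}: for $G^\circ:=G-\E G$ and every closed set $C\subset C([0,T])$,
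\begin{equation}\label{eq:ldp}
  \limsup_{x\to\infty}x^{-2}\log\PP(G^\circ/x\in C)\le-\tfrac12\inf\{\Var\xi:\xi\in\cH,\ h_\xi\in C\}.
\end{equation}
Borrowing a term from \cite{Gu}, we call $G$ \emph{sticky} on $[0,T]$ if
\begin{equation*}
  \PP\Big(\sup_{t\le r\le T}|G_r-G_t|<\varepsilon\,\Big|\,\cF_t\Big)>0\quad\text{a.s.}
\end{equation*}
for all $t<T$ and $\varepsilon>0$. A process with conditional full support is sticky under every continuous drift.

\begin{thm}\label{thm:sharp}
  Suppose that $G$ is sticky on $[0,T]$ or that $R\ge0$ on $[0,T]^2$, and let $L>0$. Then all laws with $L_g\le L$ can be embedded, from suitable starting points, by randomized stopping times $\tau\le T$ if and only if $L\le\Lambda(T)$.
\end{thm}

\begin{proof}
  Sufficiency is Theorem \ref{thm:gauss}. For necessity suppose that $c+G_\tau$ has the law of $LN^+$. Then
  \begin{equation}\label{eq:tail}
    x^{-2}\log\PP(c+G_\tau>x)\to-\frac1{2L^2},\qquad x\to\infty.
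  \end{equation}

  Let $G$ be sticky and $t<T$. Up to a null set, the event $\{\tau\ge t,\ c+G_t<-\varepsilon\}$ belongs to $\cF_t\vee\sigma(U)$. If it had positive probability, then by stickiness so would $\{c+G_\tau<0\}$, which is false. Taking rational $t$ and $\varepsilon$, we see that $c+G\ge0$ on $[0,\tau]$ almost surely.

  The mean of $G$ is bounded on $[0,T]$. So for fixed $\varepsilon>0$ and large $x$, the event in \eqref{eq:tail} implies that $G^\circ/x$ lies in the closed set
  \begin{equation*}
    C_\varepsilon:=\{\omega:\text{ for some }t\le T,\ \omega(t)\ge1-\varepsilon\text{ and }\omega\ge-\varepsilon\text{ on }[0,t]\}.
  \end{equation*}
  By \eqref{eq:ldp} and \eqref{eq:tail} there is $\xi_\varepsilon\in\cH$ with $h_{\xi_\varepsilon}\in C_\varepsilon$ and $\Var\xi_\varepsilon\le L^{-2}+\varepsilon$. Let $\varepsilon\to0$ along a subsequence for which $\xi_\varepsilon$ converges weakly and the associated times converge. We obtain $\xi$ and $t\le T$ with $\Var\xi\le L^{-2}$, $h_\xi(t)\ge1$ and $h_\xi\ge0$ on $[0,t]$. Hence $\lambda(t)\ge L$.

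  If $R\ge0$, we omit the condition $\omega\ge-\varepsilon$ from $C_\varepsilon$. The same argument gives $\xi$ and $t$ with $\Var\xi\le L^{-2}$ and $h_\xi(t)\ge1$. Thus $\lambda(t)^2=\Var G_t\ge L^2$.
\end{proof}

\subsection{Integrable solutions}

Finally we drop the assumption that $g$ is Lipschitz. We call $\nu$ \emph{subgaussian} if $\int e^{ax^2}\nu(\mathrm dx)<\infty$ for some $a>0$. Atoms and gaps in the support are allowed.

\begin{thm}\label{thm:subgauss}
  Let $G$ be a continuous Gaussian process with $G_0=0$ and $\Lambda(T)\to\infty$ as $T\to\infty$. The following are equivalent.
  \begin{enumerate}
    \item $\nu$ is subgaussian.
    \item For every continuous $\delta$ with $\delta(0)=0$ there are $c\in\R$ and a finite randomized stopping time $\tau$ with $c+\delta(\tau)+G_\tau\sim\nu$.
  \end{enumerate}
  In this case $\tau$ can be chosen with the following further properties. It is a barrier hitting time if $G+\delta$ satisfies \textup{(ND$_\infty$)}. It has moments of all orders if there are $a,H>0$ such that
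  \begin{equation}\label{eq:nondet}
    \Var(G_{t+r}\,|\,\cF_t)\ge a^2r^{2H}\qquad\text{for all }t\ge0,\ r\ge1.
  \end{equation}
\end{thm}

Condition \eqref{eq:nondet} holds for the processes \eqref{eq:fip} and for fractional Brownian motion.

\begin{proof}
  \textsc{Existence:} Let $\nu$ be subgaussian. Adding $\delta$ changes neither $\lambda$ nor \eqref{eq:nondet}, so we absorb it into $G$. We use Section \ref{sec:finite} with $\rho=\mathcal N(0,1)$ and $T=1/\eta$. Put $z_i:=\Phi^{-1}(u_i)$. Then $x_i=g_\eta(z_i)$ with $g_\eta(z):=(1-2\eta)g(z)+\eta z$. Comparing the tails of $\nu$ and $N$ gives $|g_\eta(z)|\le M(1+|z|)$, with $M$ independent of $\eta$. Choose $n$ so large that
  \begin{equation*}
    \frac{3\Lambda(T)C_\eta}n\le\eta\qquad\text{and}\qquad\frac{3(x_n-x_0)}{\eta n}\le\eta.
  \end{equation*}

  Let $t\le T$ satisfy $\lambda(t)\ge16M$, and let $(x_i,x_j)$ be a gap at time $t$ of length greater than $\eta$. Write $\ell:=z_j-z_i$ and $m:=\min\{|z|:z_i\le z\le z_j\}$. Lemmas \ref{lem:gauss} and \ref{lem:gap} give
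  \begin{equation}\label{eq:long}
    \lambda(t)\ell\le2(x_j-x_i)\le4M(1+m+\ell).
  \end{equation}
  Consequently
  \begin{equation}\label{eq:long2}
    \ell\le(1+m)/3\qquad\text{and}\qquad x_j-x_i\le3M(1+m).
  \end{equation}

  The probability that $Y_t$ lies in this gap is at most $\PP(i\le K\le j)$. By \eqref{eq:match} this is at most $\varphi(m)\ell+3/n$, plus $\eta$ if $i=0$, plus $\eta$ if $j=n$. There are at most $(x_n-x_0)/\eta$ such gaps. Those with $k\le m<k+1$ satisfy $[z_i,z_j]\subset[-2k-2,2k+2]$, so their lengths add up to at most $2M(2k+3)$. With the first inequality in \eqref{eq:long} we arrive at
  \begin{equation*}
    \PP(Z\text{ is free at }t)\le3\eta+\frac{4M}{\lambda(t)}\sum_{k\ge0}(2k+3)\varphi(k).
  \end{equation*}
  The left-hand side bounds both $\PP(\theta>t)$ and $\PP(Z\text{ is free at }T)$. Since $\lambda$ is unbounded, Lemma \ref{lem:limit} applies and proves 2. Under (ND$_\infty$), Lemma \ref{lem:strong} lets us replace $\tau$ by $\tau_\cB\le\tau$.

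  \textsc{Moments:} Fix $t_0$ with $\lambda(t_0)\ge16M$. If $\theta>t_0+t$, then during $[t_0,t_0+t]$ the path stays in the gap it occupies at time $t_0$. Since $i\le K\le j$, this gap has length at most $3M(1+|z_K|)$ by \eqref{eq:long2}. The variable $z_K$ converges in law to $N$. So for every $w>0$
  \begin{equation*}
    \PP(\tau>t_0+t)\le\PP\big(3M(1+|N|)\ge w\big)+\PP\Big(\sup_{s\le t}|G_{t_0+s}-G_{t_0}|\le w\Big).
  \end{equation*}
  Let $r:=(2w/a)^{1/H}$ and suppose $r\ge1$. By \eqref{eq:nondet}, given the past up to time $t_0+kr$, the variable $G_{t_0+(k+1)r}$ falls into a prescribed interval of length $2w$ with probability at most $1/\sqrt{2\pi}$. So the last term is at most $2^{-\lfloor t/r\rfloor}$. For $w=t^{H/2}$ both terms decay faster than any power of $t$.

  \textsc{Necessity:} Suppose that $\nu$ is not subgaussian. By symmetry we may assume that there are $y_k\uparrow\infty$ with $y_k^{-2}\log\pi_k\to0$, where $\pi_k:=\nu([y_k,\infty))$. By \eqref{eq:ldp}, each $S_k:=\sup_{t\le k}G_t$ has a Gaussian upper tail. After passing to a subsequence of $(y_k)$ we thus have $y_k>0$ and $\PP(S_k\ge y_k/2)<\pi_k/2$ for all $k\ge1$.

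  Choose $D_k$ with $\PP(S_{k+1}\ge D_k)\le2^{-k-1}\pi_k$. Let $\delta\le0$ be smooth, with $\delta(0)=0$ and $\delta\le-D_k$ on $[k,k+1]$. Since $\pi_k$ is non-increasing,
  \begin{equation*}
    \PP\Big(\sup_{t\ge0}(G_t+\delta(t))\ge y_k/2\Big)<\frac{\pi_k}2+\sum_{l\ge k}2^{-l-1}\pi_l\le\pi_k.
  \end{equation*}
  For any $c$ and any finite random time $\tau$, it follows that $\PP(c+\delta(\tau)+G_\tau\ge y_k)<\pi_k$ once $y_k\ge2c$. So 2 fails.
\end{proof}

After a deterministic time change, the processes treated in \cite{FIP} are Brownian motions with Lipschitz drift. For this class the exponential moment condition known from linear drift \cite{GF} turns out to be the only obstruction.

\begin{thm}\label{thm:lipdrift}
  Let $\kappa>0$. The following are equivalent.
  \begin{enumerate}
    \item $\int e^{2\kappa|x|}\nu(\mathrm dx)<\infty$.
    \item For every $\kappa$-Lipschitz $\delta$ with $\delta(0)=0$ there are $c\in\R$ and an integrable barrier hitting time $\tau$ with $c+\delta(\tau)+W_\tau\sim\nu$.
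  \end{enumerate}
\end{thm}

\begin{proof}
  The processes $\exp(\mp2\kappa(W_t\pm\kappa t))$ are positive martingales. So 2 implies 1 by optional stopping and Fatou's lemma.

  Assume 1. We use Section \ref{sec:finite} for the translates of $W+\delta$, with $\rho$ uniform on $[0,1]$. The $C^2$-function
  \begin{equation*}
    \psi(x):=\frac{e^{2\kappa|x|}-1-2\kappa|x|}{2\kappa^2}
  \end{equation*}
  is non-negative and satisfies $\frac12\psi''-\kappa|\psi'|=1$. Let $m_\eta\ge1$ be an upper bound for $\psi$ on $[x_0-\eta,x_n+\eta]$, and take $T:=m_\eta^2/\eta$. By It\^o's formula
  \begin{equation*}
    \E[\sigma\wedge T]\le\E[\psi(Z_{\sigma\wedge T})]\le m_\eta.
  \end{equation*}
  Hence $\PP(Z\text{ is free at }T)\le\PP(\sigma>T)\le\eta/m_\eta$. On $\{\sigma\le T\}$ we have $|Z_\sigma|\le|Q_\nu(u_K)|+1$. With $q(u):=\psi(|Q_\nu(u)|+1)$ we therefore get
  \begin{equation*}
    \E[\theta]\le\E[\psi(Z_{\sigma\wedge T})]\le\E[q(u_K)]+\eta.
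  \end{equation*}
  The function $q$ has bounded variation on $[\eta,1-\eta]$. So by \eqref{eq:kolm}, for $n$ large enough,
  \begin{equation*}
    \E[q(u_K)]\le1+\eta q(\eta)+\eta q(1-\eta)+\int_0^1q(u)\dx u.
  \end{equation*}
  This stays bounded as $\eta\to0$, because $q$ is integrable and monotone near $0$ and near $1$. Lemma \ref{lem:limit} and Fatou's lemma give a weak barrier solution with $\E[\tau]<\infty$. The law of the iterated logarithm gives (ND$_\infty$), and Lemma \ref{lem:strong} completes the proof.
\end{proof}

\appendix

\section{Diffusions and their positive dependence}\label{sec:appendix}

The following lemma is a pathwise form of the total positivity of one-dimensional diffusions. Its proof adapts the path-switching argument of Karlin and McGregor \cite{KM}.

\begin{lemma}\label{lem:markov}
  For a diffusion, each $X^c$ is positively dependent at every $T>0$.
\end{lemma}

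\begin{proof}
  Let $X,X'$ be independent copies of $X^c$ on $[0,T]$. The pair is Markov with the weakly continuous transition laws $\PP_{s,x}\otimes\PP_{s,x'}$, so it is strong Markov. Let $\Theta_s$ exchange the two paths after their first meeting in $[s,T]$, and let it do nothing if there is no such meeting. Then $\Theta_s$ preserves the law of the pair. It also leaves the last meeting time $\ell:=\max\{t\le T:X_t=X'_t\}$ unchanged.

  For $m\ge1$ define $\Theta^m:=\Theta_{kT/m}$ on the event $\{kT/m\le\ell<(k+1)T/m\}$. These events are invariant under every $\Theta_s$, so $\Theta^m$ preserves the law as well. It exchanges the paths after a meeting time in $[\ell-T/m,\ell]$. As $m\to\infty$, the pair $\Theta^m(X,X')$ thus converges uniformly to the pair $(\tilde X,\tilde X')$ obtained by exchanging the paths after $\ell$. Hence $(\tilde X,\tilde X')$ has the law of $(X,X')$.

  We have $\tilde X_T=X'_T$ and $\tilde X'_T=X_T$, and $X\le\tilde X$ on the event $\{X_T<X'_T\}$. Let $A$ be a lower set, and let $I,J$ be disjoint intervals with $I$ to the left of $J$. Then
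  \begin{align*}
    \PP(X\in A,\,X_T\in J)\,\PP(X_T\in I)
    &=\PP(\tilde X\in A,\,X'_T\in J,\,X_T\in I)\\
    &\le\PP(X\in A,\,X_T\in I)\,\PP(X_T\in J).
  \end{align*}
  So the conditional probabilities of $\{X\in A\}$, given that $X_T$ lies in a dyadic interval of fixed length and positive mass, are non-increasing from left to right. By martingale convergence, $\PP(X\in A\,|\,X_T=x)$ is non-increasing on a set of full measure. It extends from there to a non-increasing function on $\R$.
\end{proof}

{\small
\begin{thebibliography}{AEFR20}

\bibitem[AEFR20]{AEFR} S. Ankirchner, S. Engelhardt, A. Fromm, and G. dos Reis, \emph{The Skorokhod embedding problem for inhomogeneous diffusions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 1606--1640.

\bibitem[AHI08]{AHI} S. Ankirchner, G. Heyne, and P. Imkeller, \emph{A BSDE approach to the Skorokhod embedding problem for the Brownian motion with drift}, Stoch. Dyn. \textbf{8} (2008), 35--46.

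\bibitem[AHS15]{AHS} S. Ankirchner, D. Hobson, and P. Strack, \emph{Finite, integrable and bounded time embeddings for diffusions}, Bernoulli \textbf{21} (2015), 1067--1088.

\bibitem[AS11]{AS} S. Ankirchner and P. Strack, \emph{Skorokhod embeddings in bounded time}, Stoch. Dyn. \textbf{11} (2011), 215--226.

\bibitem[Bas83]{Ba} R. F. Bass, \emph{Skorokhod imbedding via stochastic integrals}, S\'eminaire de Probabilit\'es XVII, Springer, 1983, 221--224.

\bibitem[BC77]{BC} J. R. Baxter and R. V. Chacon, \emph{Compactness of stopping times}, Z. Wahrsch. Verw. Gebiete \textbf{40} (1977), 169--181.

\bibitem[BCH17]{BCH} M. Beiglb\"ock, A. M. G. Cox, and M. Huesmann, \emph{Optimal transport and Skorokhod embedding}, Invent. Math. \textbf{208} (2017), 327--400.

\bibitem[Bob99]{Bo} S. G. Bobkov, \emph{The size of singular component and shift inequalities}, Ann. Probab. \textbf{27} (1999), 416--431.

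\bibitem[DGPR19]{DGPR} L. D\"oring, L. Gonon, D. J. Pr\"omel, and O. Reichmann, \emph{On Skorokhod embeddings and Poisson equations}, Ann. Appl. Probab. \textbf{29} (2019), 2302--2337.

\bibitem[DS89]{DS} J.-D. Deuschel and D. W. Stroock, \emph{Large deviations}, Academic Press, 1989.

\bibitem[FIP15]{FIP} A. Fromm, P. Imkeller, and D. J. Pr\"omel, \emph{An FBSDE approach to the Skorokhod embedding problem for Gaussian processes with non-linear drift}, Electron. J. Probab. \textbf{20} (2015), arXiv:1408.6390.

\bibitem[GF00]{GF} P. Grandits and N. Falkner, \emph{Embedding in Brownian motion with drift and the Az\'ema--Yor construction}, Stochastic Process. Appl. \textbf{85} (2000), 249--254.

\bibitem[GOZ21]{GOZ} P. Gassiat, H. Oberhauser, and C. Z. Zou, \emph{A free boundary characterisation of the Root barrier for Markov processes}, Probab. Theory Related Fields \textbf{180} (2021), 33--69.

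\bibitem[Gua06]{Gu} P. Guasoni, \emph{No arbitrage under transaction costs, with fractional Brownian motion and beyond}, Math. Finance \textbf{16} (2006), 569--582.

\bibitem[Hob11]{Ho} D. Hobson, \emph{The Skorokhod embedding problem and model-independent bounds for option prices}, Paris-Princeton Lectures on Mathematical Finance 2010, Springer, 2011, 267--318.

\bibitem[KL98]{KL} J. Kuelbs and W. V. Li, \emph{Some shift inequalities for Gaussian measures}, High Dimensional Probability, Birkh\"auser, 1998, 233--243.

\bibitem[KM59]{KM} S. Karlin and J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9} (1959), 1141--1164.

\bibitem[Leh66]{Le} E. L. Lehmann, \emph{Some concepts of dependence}, Ann. Math. Statist. \textbf{37} (1966), 1137--1153.

\bibitem[Ob{\l}04]{Ob} J. Ob{\l}\'oj, \emph{The Skorokhod embedding problem and its offspring}, Probab. Surv. \textbf{1} (2004), 321--390.

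\bibitem[Roo69]{Ro} D. H. Root, \emph{The existence of certain stopping times on Brownian motion}, Ann. Math. Statist. \textbf{40} (1969), 715--718.

\bibitem[Sko65]{Sk} A. V. Skorokhod, \emph{Studies in the theory of random processes}, Addison-Wesley, 1965 (Russian original 1961).

\bibitem[SS07]{ShSh} M. Shaked and J. G. Shanthikumar, \emph{Stochastic orders}, Springer, 2007.

\bibitem[SS13]{SS} C. Seel and P. Strack, \emph{Gambling in contests}, J. Econom. Theory \textbf{148} (2013), 2033--2048.

\bibitem[SV79]{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, 1979.

\end{thebibliography}
}

\end{document}
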